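\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}

\begin{document}

\title{Adiabatic dynamics of an inhomogeneous multicritical transition:\\
a threshold velocity independent of the gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study a critical front of gradient $\alpha$ that drives the XY spin chain across its multicritical point, where the dynamical exponent is $z=2$. Dziarmaga and Rams found this transition to be effectively homogeneous for front velocities $v\gg2$ and adiabatic for $v\ll\alpha$. We show that for small $\alpha$ the bulk has a single sharp threshold, $v_c\approx0.957$, which does not depend on $\alpha$. Above $v_c$ the density of kinks is asymptotically the same as after a homogeneous transition. Below $v_c$ it is smaller than any power of $\alpha$, because the front traps the quasiparticles it creates. We also prove that the trap has an inverse-polynomial energy gap in the co-moving frame. Consequently, for any $v<v_c$, a smoothly accelerated front prepares the ground state of $N$ spins in time $N/v+o(N)$, with an error smaller than any power of $1/N$. This is faster than the earlier estimate by a factor of order $1/\alpha$.
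\end{abstract}

\maketitle

\section{INTRODUCTION}

At a continuous quantum phase transition the gap closes like $|\epsilon|^{z\nu}$, where $\epsilon$ is the distance from the critical point. A uniform ramp $\epsilon=-t/\tau_Q$ therefore excites a large system no matter how slow it is. In one dimension the Kibble-Zurek (KZ) mechanism \cite{KZ,QKZ} gives a density of excitations $d\sim\tau_Q^{-\nu/(1+z\nu)}$. This slow decay is an obstacle to adiabatic state preparation.

One remedy is to let different parts of the system cross the critical point at different times \cite{Volovik},
\be
\epsilon(t,n)\approx\alpha(n-vt).
\ee
In the Ising chain, where $z=1$, excitations are suppressed when the front is slower than sound \cite{DR1}. For general $z$ the KZ scales combine into a threshold
\be
\hat v\sim\alpha^{\nu(z-1)/(1+\nu)},
\label{KZv}
\ee
which vanishes with the gradient when $z>1$ \cite{DR2}.

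Dziarmaga and Rams \cite{DR2} examined the case $z=2$ at the multicritical point of the XY chain. For $v$ far above the maximal group velocity $v_q=2$ they recovered the homogeneous scaling $d\sim(\alpha v)^{1/6}$ of Ref.~\cite{multi}. For slow fronts their numerical solution of a two-level model gave an excitation probability $\exp(-c\alpha/v)$, which they traced to the ends of the chain. They concluded that $\hat v\simeq\alpha$, so that adiabatic preparation takes a time much longer than $N/\alpha$. Inhomogeneous driving has since been extended to disorder and other profiles \cite{later}, superluminal fronts \cite{Agarwal}, long-range interactions \cite{Sinha} and two dimensions \cite{Sokolov}. To our knowledge the threshold of Ref.~\cite{DR2} has not been improved, and Eq.~(\ref{KZv}) remains the standard estimate.

Here we show that the bulk threshold of this model is a number of order one, and we determine it exactly. It separates the homogeneous regime directly from the adiabatic one. We also show that the excitations made at the ends can be avoided at a cost in time that is sublinear in $N$.

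Several ingredients have precedents. The co-moving frame, Landau-type critical velocities and slow acceleration were used for Majorana domain walls \cite{Majorana}, and smooth moving defects were treated semiclassically in Ref.~\cite{defect}. The new feature here is that the Landau criterion fails inside the front at every $v>0$, and yet the evolution can be adiabatic.

Section~\ref{general} gives the physical argument. Section~\ref{model} introduces the chain and states the results. Section~\ref{frame} sets up the co-moving frame, and Section~\ref{gap} bounds the energy gap. Section~\ref{inhom} derives the results and explains the origin of $\hat v\simeq\alpha$. We conclude in Section~\ref{concl}.

\section{Inhomogeneous transition}
\label{general}

Let $\omega(\epsilon,k)$ be the quasiparticle dispersion for $-1\le\epsilon\le1$, with its only zero at $\epsilon=k=0$. In a smooth front a quasiparticle moves classically and conserves its co-moving energy $\omega-vk$. Pairs are created only where the gap closes, so they start with zero co-moving energy and follow the curve $\omega=vk$. When $z>1$ this curve exists for every $v>0$.

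To become a defect, however, a quasiparticle has to leave the front. Suppose that for some $k_*\in(0,\pi)$
\bea
\omega(\epsilon,\pm k_*)&>&vk_*\quad\mbox{for all }\epsilon,\nonumber\\
\omega(\pm1,k)&>&v|k|\quad\mbox{for }|k|\le k_*.
\label{criterion}
\eea
Then the curve can neither cross $|k|=k_*$ nor reach the uniform regions. A quasiparticle that lags behind is accelerated by the gradient until it catches up. The front thus carries a trap with $O(1/\alpha)$ fermionic states, which cannot sustain a steady production of pairs.

Condition (\ref{criterion}) does not contain $\alpha$, and it holds for small enough $v$ whatever the value of $z$. We now turn this picture into a proof.

\section{Transverse field XY chain}
\label{model}

We use the Hamiltonian of Ref.~\cite{DR2},
\bea
H&=&-\sum_{n=1}^N(1+\epsilon_n)\sigma^z_n
-\sum_{n=1}^{N-1}\frac{1-\epsilon_{n+\frac12}}{2}\sigma^x_n\sigma^x_{n+1}\nonumber\\
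&&-\sum_{n=1}^{N-1}\frac{1+\epsilon_{n+\frac12}}{2}\sigma^y_n\sigma^y_{n+1}.
\eea
The chain starts in its ground state at $\epsilon=1$, which has even parity, and the parity is conserved. At $\epsilon=-1$ the target is the even state without kinks. A front at position $X$ is
\be
\epsilon_y=f[\alpha(y-X)].
\ee
We fix a smooth $f$ with $f(x)=x$ for $|x|\le0.96$, $f(x)=\pm1$ for $\pm x\ge2$, and $f'>0$ wherever $|f|<1$.

The Jordan-Wigner transformation gives the Bogoliubov-de Gennes matrix
\be
h=\begin{pmatrix}0&M\\M^T&0\end{pmatrix},
\ee
acting on $(u^+,u^-)$, with
\bea
(Mu)_n&=&2(1+\epsilon_n)u_n-(1-\epsilon_{n+\frac12})u_{n+1}\nonumber\\
&&-(1+\epsilon_{n-\frac12})u_{n-1}.
\label{M}
\eea
We write $h_N$ for the open chain and $h$ for the infinite one. The quasiparticle energies $\omega_0\le\omega_1\le\dots$ are the singular values of $M$. The state is described by a projector $\Gamma$, which obeys $i\dot\Gamma=[h_N,\Gamma]$ and initially projects on the negative modes. The particle-hole symmetry is $\sigma^z$ times complex conjugation.

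For uniform $\epsilon$ the matrix $M$ becomes $2(1-\cos k)+\epsilon\beta$, with $\beta=2(1+i\sin k)$. Hence
\bea
\omega^2&=&|\beta|^2(\epsilon-\epsilon_k)^2+\Delta_k^2,\label{omega}\\
\epsilon_k&=&-\frac{1-\cos k}{1+\sin^2k},\quad
\Delta_k=\frac{2\sin k\,(1-\cos k)}{\sqrt{1+\sin^2k}}.\nonumber
\eea
In particular $\omega(-1,k)=2$ and $\omega(1,k)=2\sqrt{5-4\cos k}\ge2$. We call the zero of $\omega$ at $\epsilon=k=0$ the crossing.

The function $\rho(k)=\Delta_k/k$ satisfies
\be
\frac{d\ln\rho}{dk}=\frac{\cot k}{1+\sin^2k}+\left(\cot\frac k2-\frac1k\right).
\ee
Both terms decrease on $(0,\pi)$. The first is an increasing function of $\cot k$, and the second has negative derivative because $\sin(k/2)\le k/2$. So $\rho$ has a single maximum, at $k_*\approx1.908$, and $d\rho/dk>0$ on $(0,k_*)$. We define
\be
v_c=\max_{0<k<\pi}\frac{2\sin k\,(1-\cos k)}{k\sqrt{1+\sin^2k}}\approx0.957.
\label{vc}
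\ee
Since $v_ck_*<1.83<2$, condition (\ref{criterion}) holds for every $v<v_c$.

Below, $O(\alpha^\infty)$ means smaller than any power of $\alpha$ as $\alpha\to0$. The constants $c,C>0$ may depend on $f$ and on the chosen velocity, but not on $\alpha$ or $N$. We prove three results.

{\bf (A) Homogeneous regime.} Let $X=vt$ with $v>v_c$. For $\ell\ge\alpha^{-3}$ and $N\ge C\ell$, the final density of kinks on the first $\ell$ bonds is
\be
d=[1+o(1)]\,d_0\,(\alpha v)^{1/6},
\label{A}
\ee
where $d_0=2^{1/6}\pi^{-7/6}\Gamma(7/6)\approx0.274$. This is the homogeneous density for $\tau_Q=1/\alpha v$, including its prefactor.

{\bf (B) Adiabatic regime.} Let $X=vt$ with $0<v<v_c$. For every $N$ the mean final number of kinks obeys
\be
{\cal N}\le C/\alpha+N\,O(\alpha^\infty).
\label{B}
\ee

{\bf (C) State preparation.} Let $0<v<v_c$ and $\alpha=N^{-\lambda}$ with $0<\lambda<1/6$. The protocol of Section~\ref{prep}, which varies only the $\epsilon_y$ within $[-1,1]$, has duration and final infidelity
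\be
T=N/v+O(N^{6\lambda}),\qquad 1-{\cal F}=O(N^{-\infty}).
\label{C}
\ee

\section{Co-moving frame}
\label{frame}

\subsection{Semiclassical description}

Put $x=\alpha(n-X)$. A matrix function $A(x,k)$, periodic in $k$, is the symbol of the operator
\be
A_{nn'}=\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,e^{ik(n-n')}
A\!\left(\alpha\frac{n+n'}{2}-\alpha X,\,k\right).
\ee
This is Weyl quantization with $\hbar=\alpha$. The symbol of $h$ is exactly the uniform matrix with $\epsilon=f(x)$. Products of symbols will always be Moyal products, which are local order by order in $\alpha$. Formal series are summed asymptotically, and supports in phase space are meant up to $O(\alpha^\infty)$.

We use three standard facts.

(i) A fixed smooth function $\Phi(A)$ has a symbol that depends locally on that of $A$. It vanishes where the leading eigenvalues of $A$ avoid the support of $\Phi$ \cite{DS}.

(ii) Suppose $\|(A-E)^{-1}\|$ is bounded by a power of $1/\alpha$, and $E$ stays away from the leading eigenvalues of $A$ in some region. Next to a factor supported in that region, the resolvent equals the formal inverse of the symbol $A-E$ up to $O(\alpha^\infty)$ \cite{DS}.

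(iii) For times $O(1/\alpha)$, a wave packet that avoids the crossing stays in its band, and its support follows the classical orbits of $\pm\omega-vk$ \cite{PST}. Near the crossing the support still has finite speed, $|\dot x+\alpha v|\le\alpha\sup\|\partial_kh\|$ and $|\dot k|\le\alpha\sup\|\partial_xh\|$, with local suprema \cite{Ivrii}.

Since $i\partial_XA=[k,A]$, the equation of motion for a symbol is $i\partial_tA=[K,A]$, where
\be
K=h-vk,\qquad v=\dot X.
\ee
The velocity will be either constant or a smooth function of $\alpha^6t$. Let $\Pi_0$ project on the lower band. Away from the crossing there is a unique formal series $\Pi=\Pi_0+\alpha\Pi_1+\dots$ with
\be
\Pi^2=\Pi,\qquad i\partial_t\Pi=[K,\Pi].
\label{Pi}
\ee
This is the superadiabatic projector \cite{PST,FLR}. At each order the first equation fixes the band-diagonal blocks. The second fixes the off-diagonal blocks through a division by $2\omega$. Only derivatives of $vk$ enter, so $\Pi$ is periodic in $k$. For $|x|\ge2$ it equals $\Pi_0$.

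\subsection{Hamiltonian of the trap}

The term $vk$ is not periodic, so $K$ is not an operator on the lattice. For $0\le v\le v_1<v_c$ we construct one that can replace it.

Choose $k_1<k_*$ with $\rho(k_1)>v_1$, and let
\be
\Omega=\{|x|\le0.95,\ |k|\le k_1\}.
\ee
Choose a smooth odd periodic function $\kappa(k)$ that equals $k$ for $|k|\le k_*$ and satisfies $v_1|\kappa|<\min_{|\epsilon|\le1}\omega$ for $k_*\le|k|\le\pi$. This is possible because the minimum is positive there and exceeds $v_1k_*$ at $k_*$. Since $|\partial_\epsilon\omega|\le2\sqrt2$, we also have $\omega>1.85>v_ck_*$ for $|x|\ge0.95$. Thus, for some $\eta>0$,
\be
\omega-v|\kappa|\ge2\eta\quad\mbox{outside }\Omega.
\label{ell}
\ee

Define
\be
\tilde K=h-v\kappa+W,\qquad W=-\big[[v(k-\kappa),\Pi],\Pi\big].
\ee
The symbol $W$ is Hermitian, periodic and $O(\alpha)$. It vanishes for $|k|<k_*$ and for $|x|>2$. Particle-hole conjugation maps $\Pi$ to $1-\Pi$, by uniqueness, and hence $\tilde K$ to $-\tilde K$. Because $\Pi$ is a projector,
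\be
[v(k-\kappa)+W,\Pi]=0.
\label{W}
\ee
Therefore $\Pi$ is also the unique solution of Eq.~(\ref{Pi}) with $\tilde K$ in place of $K$.

For any operator $A(t,X)$, evaluated at $X=X(t)$,
\be
i\frac{dA}{dt}-[h,A]=i\partial_tA-[\tilde K,A]+{\cal D}A,
\label{split}
\ee
where ${\cal D}A=iv\partial_XA-[v\kappa-W,A]$. The derivation ${\cal D}$ acts on symbols as the commutator with $v(k-\kappa)+W$. It annihilates every symbol in the strip $|k|<k_*$, and it annihilates $\Pi$ wherever $\Pi$ is defined.

\subsection{Exact form of the linear front}

Where $f(x)=x$, we have $x=i\alpha\partial_k$ in the momentum representation, and
\be
M=\beta^{1/2}\left(i\alpha\partial_k-\epsilon_k-i\Delta_k/|\beta|\right)\beta^{1/2}.
\ee
Put $ds=dk/|\beta|$ and $\Theta=\alpha^{-1}\int_0^k\epsilon_q\,dq$. The substitution
\be
u^+=e^{-i\Theta}\bar\beta^{-1/2}\phi_1,\qquad
u^-=ie^{-i\Theta}\beta^{-1/2}\phi_2
\ee
is unitary and turns $K$ into the real Dirac operator
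\be
{\sf K}=\begin{pmatrix}-vk&\Delta-\alpha\partial_s\\ \Delta+\alpha\partial_s&-vk\end{pmatrix}.
\label{Dirac}
\ee

From now on a prime denotes $d/ds$. Let
\be
R=|\phi|^2,\quad Y=2{\rm Re}\,\bar\phi_1\phi_2,\quad Z=|\phi_2|^2-|\phi_1|^2,
\ee
and $w=E+vk$. If $({\sf K}-E)\phi=F$ with real $E$, then
\bea
\alpha R'&=&2\Delta Z,\qquad \alpha Y'=2wZ,\nonumber\\
\alpha Z'&=&2\Delta R-2wY,
\label{RYZ}
\eea
up to terms bounded by $2|\phi||F|$.

\subsection{Ends of the chain}
\label{walls}

Let $P^\pm$ project on the negative modes of the uniform infinite chains with $\epsilon=\pm1$. The corresponding half-infinite chains have no spectrum in $(-2,2)$, apart from one zero mode for $\epsilon=-1$. Let $D_L$ and $D_R$ be their projectors on strictly negative modes, minus the restrictions of $P^-$ and $P^+$ respectively. These operators are exponentially localized at the ends.

Suppose both ends lie at $|x|\ge3$, and the rows of $A$ at the ends agree with those of $P^\mp$ up to $O(\alpha^\infty)$. With $Q$ the restriction to the $N$ sites, set
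\be
A^N=QAQ+D_L+D_R.
\ee
The difference $[h_N,QAQ]-Q[h,A]Q$ consists of finite-rank terms from the two cut bonds. Up to $O(\alpha^\infty)$ these are the same as in the uniform half-infinite chains, where the commutators with $D_{L,R}$ cancel them exactly. Hence, in trace norm,
\be
i\dot A^N-[h_N,A^N]=Q\big(i\dot A-[h,A]\big)Q+O(\alpha^\infty).
\label{glue}
\ee

The same construction applied to $(h-E)^{-1}$ gives $(h_N-E)^{-1}$ up to $O(\alpha^\infty)$. This holds on a contour around the negative spectrum that keeps a distance of at least a power of $\alpha$ from the eigenvalues. So if $A$ is the negative spectral projector of $h$, then $A^N$ is that of $h_N$, to the same accuracy.

\section{Energy gap of the front}
\label{gap}

\subsection{Moving front}

Let $g=\alpha^2$. We show that for small $\alpha$, uniformly in $0\le v\le v_1$ and in $X$, the spectrum of $\tilde K$ in $[-g,g]$ is a single simple eigenvalue at zero.

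Suppose the spectral subspace for $[-g,g]$ has dimension at least three. By (i) and Eq.~(\ref{ell}), its vectors are supported in $\Omega$. Cutting one off smoothly, first in $x$ and then in $k$, changes it by $O(\alpha^\infty)$. The result is a smooth spinor $\phi$ supported in $|k|\le k_2$, for a fixed $k_2\in(k_1,k_*)$. It satisfies $\|F\|\le2g\|\phi\|$, where $F={\sf K}\phi$. Since $\phi(0)=0$ imposes only two linear conditions, we can choose a nonzero $\phi$ that vanishes at $k=0$.

Consider
\be
J=-v^2R+v\rho Y+\alpha\zeta Z,\qquad \zeta=\frac{\rho'}{2k}.
\ee
Use Eq.~(\ref{RYZ}) with $E=0$ and $\Delta=\rho k$. All terms that contain $v$ cancel, leaving
\be
J'=\rho\rho'R+\alpha\zeta'Z+O(|\phi||F|/\alpha).
\ee
The function $\zeta$ is smooth and even, so $|\zeta'|\le Ck$ for $k\ge0$. Also $\rho\rho'\ge ck^3$ on $[0,k_2]$, because $\rho\approx k^2$ near zero and $k_2<k_*$. Since $J$ vanishes at both ends of this interval,
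\be
\int_{k\ge0}(ck^3-C\alpha k)R\,ds\le\frac C\alpha\|\phi\|\|F\|.
\ee

For $k\ge\alpha^{1/4}$ the bracket exceeds a constant times $\alpha^{3/4}$. For $k\le\alpha^{1/4}$ we have $\int\Delta\,ds/\alpha=O(1)$, so Gronwall's inequality and $\phi(0)=0$ give $R\le Ck\|F\|^2/\alpha^2$. Negative $k$ is treated in the same way, as $s\to-s$ changes only the sign of ${\sf K}$. Altogether
\be
\|\phi\|^2\le C\alpha^{-7/4}\|\phi\|\|F\|+C\alpha^{-3/2}\|F\|^2.
\ee
Thus $\|F\|\ge c\alpha^{7/4}\|\phi\|$, which contradicts $\|F\|\le2\alpha^2\|\phi\|$. The dimension is at most two.

It is also odd. The symbol of $M$ has winding number $1$ at $\epsilon=-1$ and $0$ at $\epsilon=1$. So $M$ has odd index, and $h$ has an odd number of zero modes. Along the straight path from $h$ to $\tilde K$ the essential spectrum avoids zero, by Eq.~(\ref{ell}), and nonzero eigenvalues come in opposite pairs. The parity of the number of zero modes is therefore preserved. Exactly one state remains in $[-g,g]$, and its energy is zero.

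\subsection{Static front}
\label{static}

Now let $v=0$ and allow any gradient $0<a\le12$ in place of $\alpha$. On the infinite chain $Mu=0$ implies $u=0$. Indeed, the rows on the far left force $u$ to vanish there. Equation~(\ref{M}) propagates this to the right as long as $\epsilon_{n+1/2}<1$, and after that it reads $u_n=u_{n-1}/2$.

For small $a$ the preceding subsection then gives $\|Mu\|\ge a^2\|u\|$. For the remaining $a$, and $X$ modulo one, the operators $M$ form a compact continuous family of injective Fredholm operators. Hence $\|Mu\|\ge ca^2\|u\|$ in all cases.

Consider an open chain whose front satisfies $\epsilon_y=-1$ for $y\le3/2$ and $\epsilon_y=1$ for $y\ge N+1/2$. The first column of its matrix vanishes, so $\omega_0=0$. Extend a vector with $u_1=0$ by zeros on the left and by $u_{N+j}=2^{-j}u_N$ on the right. This leaves $\|Mu\|$ unchanged and does not decrease $\|u\|$. The gap in the even sector is therefore
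\be
\omega_1\ge ca^2,
\label{staticgap}
\ee
with $c=1$ for small $a$.

\section{Inhomogeneous transition in the XY model}
\label{inhom}

\subsection{The homogeneous regime}
\label{homo}

We prove (A) by evolving each kink mode backwards in time.

Let $t_0$ be the time when $X=3/2+3/\alpha$. From then on the left end lies in a region of decoupled bonds, and the chain can be extended to the left without changing the result. Kinks on the first $\ell$ bonds are frozen once the front has passed them. For $N\ge C\ell$ the right end is outside their light cone \cite{LR}. We may therefore work on the infinite chain. The state $\Gamma(t_0)$ differs from $P^\mp$ on $O(1/\alpha)$ sites, up to exponentially small tails.

{\it Classical orbits.} For $v>v_c$ we have $vk>|\Delta_k|$ for all $k>0$. The curve $\omega=vk$ then has two branches that meet only at the crossing,
\be
\epsilon=\epsilon_k\pm\sqrt{v^2k^2-\Delta_k^2}\,/|\beta|.
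\ee
On the lower branch $\dot k>0$. Since $\epsilon_k>-1$ for $k\le2/v_c$, it reaches $\epsilon=-1$ at $k=2/v$ and continues to $x=-\infty$. This is the outgoing orbit.

On the upper branch $\dot k<0$. It stays above $\epsilon=-1$, because $vk>\omega(-1,k)$ for $k>2/v$. It meets $\epsilon=1$ where $\omega(1,k)/k=v$. The derivative of this ratio has the sign of $2k\sin k+4\cos k-5$, which is negative on $(0,2\pi]$, and the ratio falls to $1/\pi<v_c$. So there is a unique meeting point in $(0,2\pi)$, and the group velocity there is less than $v$. This is the incoming orbit. The lower band has the mirror images of both orbits, with $k\to-k$.

{\it Modes that miss the crossing.} Let $e_n$ be the positive-energy mode of the final Hamiltonian on bond $n$. The probability of a kink there is $\|\Gamma e_n\|^2$. Take a smooth cutoff $\chi(E)$ equal to $1$ near $E=0$ and supported in $|E|\le\eta$, where $\eta$ now denotes a small constant. Split $e_n$ into $\chi e_n$ and $(1-\chi)e_n$, with $E=2-vk$ and $k$ near $2/v$.

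Consider the component of $\{|\omega-vk|\le\eta\}$ that contains the crossing. For small $\eta$ it is a tube around the two orbits. Define $B=(1-\Pi)[1-\chi(K)]$ on this tube, repeat it periodically in $k$, and put $B=1-\Pi$ elsewhere. By (i) the symbol $B$ is smooth, vanishes near the crossing, and commutes with $K$ to all orders.

The matrix elements of $i\dot B-[h,B]$ are thus $O(\alpha^\infty)$ and decay rapidly off the diagonal. They vanish when both sites are in the same uniform region, so the trace norm is also $O(\alpha^\infty)$. Initially ${\rm Tr}\,\Gamma B^2=O(1/\alpha)$, and behind the front $Be_n=(1-\chi)e_n+O(\alpha^\infty)$. Consequently
\be
\sum_{n\le\ell}\|\Gamma(1-\chi)e_n\|^2\le C/\alpha+\ell\,O(\alpha^\infty).
\ee
This is $o(\ell\alpha^{1/6})$, as is the contribution of the bonds $n<\alpha^{-2}$.

{\it Modes that meet the crossing.} Regard $\chi e_n$ as a band-limited function of a continuous position. It evolves under $K$, and its values at the sites solve the lattice equation. Fix $\eta\ll x_0\ll\delta\ll1$, with $\|\partial_kh\|\le v/2$ in the square $|x|,|k|\le\delta$.

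Start the packet at $x=-3$ and run it backwards. By (iii) it follows the outgoing orbit to $x\approx-x_0$. During a further time $4x_0/\alpha v$ it stays in the square and arrives in $x\ge x_0/2$. By energy conservation it is now a sum $\psi_++\psi_-$ of packets on the incoming orbits of the upper and lower bands.

Both packets go on to $x\ge3$. There they evolve freely and recede from the front, so by nonstationary phase the error stays $O(\alpha^\infty)$ for all earlier times. For $n\ge\alpha^{-2}$ they lie, at time $t_0$, in the region where $\Gamma=P^+$. Hence $\|\Gamma\chi e_n\|^2=\|\psi_-\|^2+O(\alpha^\infty)$.

Inside the square we may use ${\sf K}$, with $\Delta$ switched off smoothly between $|k|=\delta$ and $2\delta$. For $|k|>2\delta$ this operator describes free left and right movers in $s$. By (iii) the three packets escape to that region without reflection, with $\psi_-$ on the side $k<0$. Their weights are therefore set by the transmission probability $p(E)$ of the modified ${\sf K}$.

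The energy distribution of the packet is $\chi^2dE/2\pi v$ for both operators, up to $O(\alpha^\infty)$. Indeed, its two autocorrelation functions agree until it has moved off its initial position, and both are negligible afterwards. Thus
\be
\|\psi_-\|^2=\int\frac{dE}{2\pi v}\,\chi^2(E)\,p(E)+O(\alpha^\infty).
\label{flux}
\ee

{\it Transmission probability.} The transfer matrix ${\sf T}$ of ${\sf K}\phi=E\phi$ lies in $SL(2,\mathbb R)$, and $p=\cosh^{-2}(\ln\|{\sf T}\|)$. Put $r=\Delta/w$. Equation~(\ref{RYZ}) gives $(R-rY)'=-r'Y$. On any interval where $|r|\le1-\mu$ it follows that
\be
\ln\|{\sf T}\|\le C_\mu\left(\sup|r|+{\rm Var}\,r\right),
\label{outer}
\ee
where Var is the total variation.

Write $k_0=-E/v=\alpha^{1/6}q$. Then $r=\Delta_{k_0}/w$ plus a smooth term whose size and variation are $O(\delta^2)$. At fixed $q$, the region $|k-k_0|>\Lambda\sqrt\alpha$ contributes $O(|q|^3/\Lambda+\delta^2)$ to $\ln\|{\sf T}\|$. In the remaining window, with $k=k_0+\sqrt\alpha\,y$, the equation tends to
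\be
2\partial_y\phi_1=-q^3\phi_1+vy\phi_2,\quad
2\partial_y\phi_2=q^3\phi_2-vy\phi_1.
\ee
This is a Dirac particle of mass $m=q^3/2$ in a uniform field ${\cal E}=v/2$. Its transmission probability is $e^{-\pi m^2/|{\cal E}|}$ \cite{Sauter}. Taking $\alpha\to0$ and then $\Lambda\to\infty$,
\be
p=e^{-\pi q^6/2v}\,[1+O(\delta^2)]+o(1).
\ee

We also need a bound for large $|q|$. Where $|r|\ge1$, Eq.~(\ref{RYZ}) gives $\alpha Z'\,{\rm sign}\,\Delta\ge2(|\Delta|-|w|)|Z|$, so some solution grows by a factor $e^{cq^6}$. The layers $1-\mu\le|r|\le1$ change $\ln\|{\sf T}\|$ by at most $C\mu q^6$, and Eq.~(\ref{outer}) covers the rest. A small fixed $\mu$ yields $p\le Ce^{-cq^6}$.

Dominated convergence now applies to Eq.~(\ref{flux}). Since $\delta$ is arbitrary,
\be
d=[1+o(1)]\,\alpha^{1/6}\int_{-\infty}^\infty\frac{dq}{2\pi}\,e^{-\pi q^6/2v},
\ee
which is Eq.~(\ref{A}).

\subsection{The adiabatic regime}

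To prove (B), take a smooth step $\Phi(E)$ equal to $1$ below $-\eta$ and to $0$ above $-\eta/2$, with $\eta$ from Eq.~(\ref{ell}). Let $A$ be the operator with the summed symbol of $\Phi(\tilde K)$.

Outside $\Omega$ this symbol is a projector that commutes with $\tilde K$, so by uniqueness it equals $\Pi$. Hence ${\cal D}A$ vanishes to all orders, both outside $\Omega$ and in the strip $|k|<k_*$. These two regions cover the phase space. By Eq.~(\ref{split}), $i\dot A-[h,A]=O(\alpha^\infty)$, and this holds in trace norm for the same reason as for $B$ above.

While both ends are at $|x|\ge3$, Eq.~(\ref{glue}) shows that ${\rm Tr}\,A^N(1-\Gamma)$ changes at a rate $O(\alpha^\infty)$. The total change is $N\,O(\alpha^\infty)$.

During entry and exit we follow ${\rm Tr}\,\Phi(h_N)(1-\Gamma)$ instead. It starts at zero and ends at ${\cal N}$. Its rate of change is at most
\be
\|\partial_t\Phi(h_N)\|_1\le C\|\dot h_N\|_1\le C,
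\ee
and these stages last $O(1/\alpha)$. Switching between the two quantities costs $\|A^N-\Phi(h_N)\|_1=O(1/\alpha)$, since the operators differ only on the front, up to rapidly decaying tails. Adding the contributions gives Eq.~(\ref{B}).

This proof uses neither the linear core of $f$ nor the gap of Section~\ref{gap}. It covers the $\tanh$ profile of Ref.~\cite{DR2} as well. Smoothly truncating that profile at $|x|=\ln^2\alpha$ changes $h$ by $O(\alpha^\infty)$ in trace norm, and the first term of Eq.~(\ref{B}) becomes $C\alpha^{-1}\ln^2\alpha$.

\subsection{Edge excitations}

The bound (\ref{B}) is compatible with the numerics of Ref.~\cite{DR2}. Those chains had a few hundred sites, so the first term can dominate. The following leading-order estimate, which is not used in any proof, accounts for the probability found there.

As the front enters the chain,
\be
M\approx-\partial_n^2+2\alpha(n-X)+\alpha\{n-X,\partial_n\},
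\ee
with a hard wall at the end. The first two terms have levels $(2\alpha)^{2/3}b_j-2\alpha X$, where ${\rm Ai}(-b_j)=0$. The last term is a weak pairing. The first anticrossing in the even sector occurs when the two lowest levels add up to zero, and it is swept at the rate $4\alpha v$.

The matrix elements between Airy eigenfunctions \cite{bouncer} give a coupling $\alpha G$ with
\be
G=\frac{b_1+b_2}{b_2-b_1}-\frac{12}{(b_2-b_1)^3}\approx1.433.
\ee
The Landau-Zener probability is then $\exp(-c\alpha/v)$ with $c=\pi G^2/2\approx3.22$, close to the extrapolated fit $3.12$ of Ref.~\cite{DR2}. So $\hat v\simeq\alpha$ limits the speed only while the front is near an end.

\subsection{State preparation with an accelerated front}
\label{prep}

The protocol for (C) has four stages.
\begin{enumerate}
\item Lower $\epsilon_1=\epsilon_{3/2}$ from $1$ to $-1$, keeping all other $\epsilon_y=1$.
\item With $\epsilon_y=f[a(y-\frac32)-3]$, lower $\ln a$ from $\ln12$ to $\ln\alpha$.
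\item Accelerate this front from rest to the velocity $v$, move it along the chain, and bring it to rest at $X=N+\frac12-3/\alpha$.
\item With $\epsilon_y=f[a(y-N-\frac12)+3]$, raise $\ln a$ from $\ln\alpha$ to $\ln12$. All $\epsilon_y$ in the chain are then $-1$.
\end{enumerate}
Every ramp, including those of the velocity, lasts $\alpha^{-6}$. It is a fixed smooth function of $\alpha^6t$ with all derivatives vanishing at its ends. The total time is $N/v+O(\alpha^{-6})$.

We use the adiabatic expansion of Nenciu \cite{Nenciu}. Let $P_0$ be a spectral projector of ${\cal H}(t)$, separated from the rest of the spectrum by a gap $g$, and let $\|\partial_t^l{\cal H}\|\le C_lg\gamma^l$ for $l\ge1$. There are operators $P_j$ with
\be
[{\cal H},P_j]=i\dot P_{j-1},\qquad P_j=\sum_{l=0}^jP_lP_{j-l}.
\label{Nenciu}
\ee
They are finite sums of contour integrals of products of resolvents and time derivatives of ${\cal H}$. For $j\ge1$ they vanish whenever all these derivatives do. The sum $P^{(j)}=P_0+\dots+P_j$ solves the equation of motion up to $i\dot P_j$, and counting resolvents gives $\|\dot P_j\|\le C_j\gamma(\gamma/g)^j$.

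In stages 1, 2 and 4 we apply this to the spin Hamiltonian in the even sector. In stage 1, $\det M=4^{N-2}(1+\epsilon_1)(7+\epsilon_1)$ vanishes only at the end, so the ground state stays even. Deleting the first row and column of $M$ leaves a matrix with singular values at least $2$, so the gap is at least $2$. In stages 2 and 4 the gap is at least $c\alpha^2$, by Eq.~(\ref{staticgap}). Only $O(1/\alpha)$ couplings vary, so we can take $\gamma=\alpha^3|\ln\alpha|$. Then $\gamma/g=O(\alpha|\ln\alpha|)$, and these stages have error $O(\alpha^\infty)$.

In stage 3 we apply the expansion to $\tilde K(t)$ at fixed $X$, with $P_0$ the projector on its strictly negative spectrum. Section~\ref{gap} allows $g=\alpha^2$ and $\gamma=\alpha^4$. The first two terms on the right of Eq.~(\ref{split}), for $A=P^{(j)}$, then add up to $O(\alpha^{2j})$. It remains to bound ${\cal D}P^{(j)}$.

Take a contour that crosses the real axis at $-g/2$ and far below the spectrum. By Eq.~(\ref{ell}), fact (ii) applies on this contour outside $\Omega$. There each $P_l$ has a symbol of order $\alpha^{6l}$. By Eq.~(\ref{Nenciu}) their formal sum satisfies the equations that define $\Pi$. So the symbol of $P^{(j)}$ outside $\Omega$ is $\Pi+O(\alpha^{6j})$.

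Since ${\cal D}$ is a derivation, each term of ${\cal D}P^{(j)}$ contains a factor ${\cal D}\partial_t^l\tilde K$, which is supported in $|k|\ge k_*$. By (ii), every resolvent in that term can be replaced by its symbol. Equation~(\ref{W}) then gives ${\cal D}P^{(j)}=O(\alpha^{6j})$.

We have shown that $P^{(j)}$ solves the true equation of motion up to $O(\alpha^{2j})$. Section~\ref{walls} carries this over to the open chain. At the start and end of stage 3 we have $\tilde K=h$, so the solution there equals the projector on the strictly negative modes of $h_N$, up to $O(\alpha^\infty)$.

Those modes are filled initially. The stage lasts $O(N)$ and there are fewer than $N$ of them. The mean number of quasiparticles with nonzero energy at its end is therefore $O(N^2\alpha^{2j})$. Parity fixes the occupation of the zero mode, so this number also bounds the infidelity. Since $\alpha=N^{-\lambda}$ and $j$ is arbitrary, Eq.~(\ref{C}) follows.

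\section{Conclusion}
\label{concl}

For a smooth front crossing the multicritical point of the XY chain we have established the following.
\begin{itemize}
\item The bulk has one threshold, $v_c\approx0.957$, given by Eq.~(\ref{vc}). It replaces both $v_q=2$ and $\hat v\simeq\alpha$.
\item Above $v_c$ the kink density has the full homogeneous value $d_0(\alpha v)^{1/6}$.
\item Below $v_c$ it is smaller than any power of $\alpha$. The rescaled density $\alpha^{-1/6}d$ thus jumps at $v_c$ in the limit $\alpha\to0$.
\item The co-moving Hamiltonian keeps a gap of at least $\alpha^2$ above its zero mode at every $v<v_c$.
\item An accelerated front prepares the ground state with superpolynomially small error. The time per spin can be arbitrarily close to $1/v_c\approx1.04$, independently of the gradient.
\end{itemize}

The KZ estimate (\ref{KZv}) is therefore not the threshold for bulk defects in this model. It overlooks the recapture of quasiparticles by the front, which is controlled by lattice-scale momenta and not by critical exponents.

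The results are asymptotic in $\alpha$, and we have not optimized the gap bound or the ramp time $\alpha^{-6}$. The crossover at $v=v_c$ remains open. So does the effect of interactions, which could let trapped quasiparticles escape.

\end{document}
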